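# Intrinsic Universality of Gate Networks Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set $\mathcal G$ of gates over a finite alphabet defines a family of automata networks, obtained by wiring outputs to inputs with no free copying, erasing or delaying. Ríos-Wilson and Theyssier asked whether strong universality of such a family is undecidable. We prove that it is decidable, and in fact coNP-complete. We first show that the family is universal if and only if it is strongly universal, if and only if it has coherent monotone gadgets, if and only if one of its members simulates a fixed Boolean network with two nodes. We then identify gadgets with nonnegative trajectories joining two equilibria of a linear system, and prove a local-global principle for such trajectories. The same method decides whether a gate set implements any given gate, such as the Toffoli or Fredkin gate, under some block code. Universality is decidable in polynomial time when delays or copies are free. For a single rule on undirected graphs, it is undecidable.

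## 1 Introduction

An automata network consists of finitely many nodes, each of which holds one of finitely many states and updates it from the states of some other nodes. A family of networks is intrinsically universal when its members reproduce the dynamics of all other networks, each simulated node being coded by a block of nodes. Ríos-Wilson and Theyssier [15] developed this notion in two versions: *universality* allows a polynomial overhead in time and space, and *strong universality* only a constant one. They showed that universality implies super-polynomial periods and transients, and PSPACE-hardness of long-term prediction and reachability. They also gave a sufficient condition for it, the existence of *coherent gadgets*.

The basic families of this theory are the $\mathcal G$-networks, built by wiring together copies of the gates in a finite set $\mathcal G$. The last section of [15] raises three questions:

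- Is it undecidable whether the $\mathcal G$-networks are strongly universal?
- Does a strongly universal family of $\mathcal G$-networks always have coherent gadgets?
- Which natural families are universal without being strongly universal?

For cellular automata, intrinsic universality is undecidable [11]. We show that the situation for $\mathcal G$-networks is the opposite. The problem is decidable, the gadget method never misses a universal family, and the two versions of universality coincide.

### 1.1 Motivating examples

The completeness criteria of Post [13] and Rosenberg [16], and their versions with delays [6], allow a value to be used any number of times and involve no block code. They do not settle our problem. For instance, the comparator $(x,y)\mapsto(x\wedge y,x\vee y)$ provides both monotone connectives. It is not universal, because it never increases Hamming distances and so cannot copy a coded bit. The Toffoli gate is not universal either, because it cannot erase a coded bit. Universality up to a code is understood for reversible Boolean gates [1], but through an explicit classification that is specific to them.

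Timing is a further obstacle. Suppose that a NOR gate leaves waste, which decays into $a$ positive charges, then $b$ negative charges one step later, then $c$ positive charges one step after that. A second NOR gate leaves one negative charge. Each charge must cancel against an opposite one as soon as it appears. Lemma 12 turns this description into a gate set. For positive integers $a,b,c$, it is universal exactly when $b^2<4ac$. Thus universality can depend on the real roots of a polynomial, and a gadget may have to run many staggered copies of one computation.

### 1.2 Our contributions

Our main result is the following (Theorems 11 and 14).

> **Given a finite alphabet and the tables of a finite set $\mathcal G$ of gates, deciding whether the $\mathcal G$-networks are universal, or strongly universal, is coNP-complete.**

The definitions put no bound on the length of the code or on the depth of a gadget, so a direct search only recognizes the positive instances. Our results are, in order:

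1. We show that both versions of universality, and the existence of coherent gadgets, are equivalent to the simulation of one two-node network (Theorem 6).
2. We translate this property into a linear system with boundary conditions (Lemma 7).
3. We prove a local-global principle for its nonnegative solutions (Theorem 8).
4. We deduce short certificates of non-universality, and an algorithm for implementing arbitrary gates under a code (Theorem 11).
5. We prove the matching lower bound (Theorem 14) and give two polynomial cases (Propositions 15 and 16).
6. We show that decidability fails on undirected graphs (Theorem 17).

For finitely supported sequences, Theorem 8 is essentially the one-variable case of a theorem of Einsiedler, Mouat and Tuncel [4]. Dong [3] gave a polynomial algorithm for a single homogeneous equation over $\mathbb N[X]$. We need sequences with nonzero limits at both ends, and we prove the principle in that setting. Homogeneity matters here, since inhomogeneous linear systems over $\mathbb N[X]$ are undecidable [10]. The lower bound adapts a construction of Matsui [8]. Proposition 15 follows the analysis of continuous Petri nets by Fraca and Haddad [5]. Theorem 17 uses, as Ollinger [11] did, a result of Mazoyer and Rapaport [9].

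## 2 Automata networks and families

We recall what we need from [15].

### 2.1 Simulation and universality

An *automata network* is a map $F:Q^V\to Q^V$, with $Q$ and $V$ finite. A network $F'$ over $Q'$ *simulates* $F$ with time constant $T$ if its nodes are partitioned into blocks $(D_v)_{v\in V}$ and there are injective maps $e_v:Q\to Q'^{D_v}$ whose product $\phi$ satisfies $\phi\circ F=F'^T\circ\phi$. A family simulates another one if the simulating network, its time constant and $\phi$ can be computed in logarithmic space from the simulated network.

A family is *universal* if, for each alphabet and each polynomial, it simulates the networks whose circuit size is bounded by that polynomial, with polynomial size and time constant. It is *strongly universal* if, for each alphabet and each degree bound, it simulates the networks of that degree with linear size and a fixed time constant.

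A *gate* is a map $g:Q^{i(g)}\to Q^{o(g)}$. Fix a finite set $\mathcal G$ of gates. A *layer* is a map $Q^U\to Q^{U'}$ obtained by placing copies of gates side by side, with their inputs in bijection with $U$ and their outputs in bijection with $U'$. A *circuit* of depth $T\ge1$ is a composition of $T$ layers. Its wires lie on levels $0,\dots,T$.

A *$\mathcal G$-network* is a layer with $U=U'$ in which no gate reads one of its own outputs. We write $\Gamma(\mathcal G)$ for the family of $\mathcal G$-networks, represented by their graphs and local tables.

### 2.2 Gadgets and glueing

Let $\mathcal G_m$ be the set of AND and OR gates with one or two inputs and one or two equal outputs.

Fix a finite *interface* $C=C_i\sqcup C_o$. A *gadget* is a network containing disjoint copies of $C$, each marked as an input or an output. A *glueing* of two disjoint gadgets identifies some output copies of each with input copies of the other. In an identified copy, the nodes of $C_o$ take their local maps from the gadget where the copy was an output. The nodes of $C_i$ take theirs from the other gadget.

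**Definition 1.** A family has *coherent $\mathcal G_m$-gadgets* if there exist

- an interface $C$, a time $T$, and distinct patterns $s_0,s_1\in Q^C$,
- for all bits $q,q'$, a sequence $\tau_{q,q'}(0),\dots,\tau_{q,q'}(T)$ in $Q^C$ going from $s_q$ to $s_{q'}$,
- for each $g\in\mathcal G_m$, a gadget $F_g$ with $i(g)$ inputs and $o(g)$ outputs, and a pattern $c_g$ on its remaining nodes,

with the following two properties.

(a) Every network obtained from the $F_g$ by copies, disjoint unions and glueings is in the family.

(b) Choose a pair $(q,q')$ for each copy of $C$ in $F_g$, so that $g$ maps the bits $q$ of the inputs to the bits $q'$ of the outputs. Then there are configurations $x^0,\dots,x^T$ that follow $\tau_{q,q'}$ on each copy and equal $c_g$ elsewhere at times $0$ and $T$. They obey $F_g$ at all nodes, except possibly on $C_o$ in the inputs and on $C_i$ in the outputs.

**Theorem 2** ([15, Sections 5.4 and 5.5]). *A family with coherent $\mathcal G_m$-gadgets contains a strongly universal subfamily of bounded degree, represented by graphs and local tables. Every strongly universal family is universal. The Game of Life rule on undirected graphs defines a strongly universal family.*

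## 3 From one network to universality

Let $\nu(x,y)=\neg(x\vee y)$, and let $N$ be the two-node Boolean network
$$N(x,y)=(\nu(x,y),\nu(x,y)).$$
In this section we show that simulating $N$ is enough to simulate every network.

### 3.1 Codes

**Definition 3.** A *code* for a finite alphabet $P$ is an injective map $e:P\to Q^W$, with $W$ finite. A circuit *implements* $h:P^a\to P^a$ under $e$ if it maps $(e(p_1),\dots,e(p_a))$ to $(e(h_1(p)),\dots,e(h_a(p)))$ for every $p\in P^a$. We say that $\mathcal G$ *encodes* a finite set $\mathcal H$ of such maps if the identity of $P$ and all maps of $\mathcal H$ are implemented under one code. The code is *stationary* if a single layer implements the identity.

**Lemma 4.** *If $\mathcal G$ encodes $\mathcal H$, then it does so under a stationary code.*

*Proof.* Let $I$, of depth $T$, implement the identity under $e$. Let $e_t(p)$ be the content of level $t$ of $I$ on input $e(p)$, and put $e^*=(e_0,\dots,e_{T-1})$. The $T$ layers of $I$, placed side by side, map $e^*(p)$ to $(e_1(p),\dots,e_{T-1}(p),e_0(p))$. After reordering the outputs, this layer implements the identity under $e^*$.

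Let $K$ implement $h$ under $e$. On the components $e_t(p_1),\dots,e_t(p_a)$, apply the last $T-t$ layers of $I$ to each argument, then $K$, then the first $t$ layers of $I$ to each result. The total depth does not depend on $t$. These circuits, side by side, implement $h$ under $e^*$. ∎

**Lemma 5.** *Let $e_1,e_2$ be codes for $\{0,1\}$. If some circuit maps $(e_1(x),e_2(y))$ to $(e_1(\nu(x,y)),e_2(\nu(x,y)))$ for all $x,y$, then $\mathcal G$ encodes $\{N\}$.*

*Proof.* Put $e=(e_1,e_2)$. Feed one copy of the circuit with $(e_1(x),e_2(y))$ and another with $(e_1(y),e_2(x))$. Since $\nu$ is symmetric, this gives a circuit $K$ that implements $N$ under $e$.

Now use the doubled code $(e,e)$. Two copies of $K$ implement $N$. One copy implements negation, because $N(x,x)=(\neg x,\neg x)$. Hence $K\circ K$ implements the identity. ∎

### 3.2 Completeness of the gadget method

**Theorem 6.** *For every finite gate set $\mathcal G$, the following are equivalent.*

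1. *Some $\mathcal G$-network simulates $N$.*
2. *$\mathcal G$ encodes $\{N\}$.*
3. *$\Gamma(\mathcal G)$ has coherent $\mathcal G_m$-gadgets.*
4. *$\Gamma(\mathcal G)$ is strongly universal.*
5. *$\Gamma(\mathcal G)$ is universal.*

*Proof.* Theorem 2 gives $3\Rightarrow4\Rightarrow5$, and $5\Rightarrow1$ holds by definition. If a $\mathcal G$-network $F$ simulates $N$ with time constant $T$, then $F^T$ is a circuit as in Lemma 5. So $1\Rightarrow2$, and it remains to prove $2\Rightarrow3$.

*The circuits.* Take a stationary code and double it. We obtain a stationary code $e:\{0,1\}\to Q^W$, with identity layer $J$, under which $N$ and negation are implemented. The implemented maps are closed under composition and permutation of coordinates. They are also closed under products, since depths can be equalized with $J$. They therefore include
$$(x,y)\mapsto(x\vee y,x\vee y)\qquad\text{and}\qquad(x,y)\mapsto(x\wedge y,x\wedge y).$$
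The first map copies, as it sends $(x,0)$ to $(x,x)$. The second erases, as it sends $(x,0)$ to $(0,0)$. So for each $g\in\mathcal G_m$ there is a circuit $K_g$ which, under $e$, sends
$$(q,0^{o(g)})\quad\text{to}\quad(0^{i(g)},g(q))\qquad\text{for all }q\in\{0,1\}^{i(g)}.$$
Pad these circuits to a common depth $T\ge2$.

*The gadgets.* Let $C_o$ and $C_i$ be two copies of $W$. The nodes of $F_g$ are $i(g)+o(g)$ copies of $C$ and the wires on levels $1,\dots,T-1$ of $K_g$. The gates are arranged as follows.

- Level $0$ of $K_g$ consists of $C_o$ in the input copies, followed by $C_i$ in the output copies.
- Level $T$ consists of $C_i$ in the input copies, followed by $C_o$ in the output copies.
- A *closing layer* $J$ goes from $C_i$ to $C_o$ in each input copy, and from $C_o$ to $C_i$ in each output copy.

Every node is read once and written once, and no gate reads its own output. Thus $F_g\in\Gamma(\mathcal G)$.

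Identifying an output copy with an input copy deletes exactly their two closing layers. Each half of the identified copy is then written by one circuit and read by the other. The result is again a $\mathcal G$-network, and its remaining copies of $C$ keep their closing layers. By induction, (a) holds.

*The traces.* Let $s_q$ be $e(q)$ on $C_o$ and $e(0)$ on $C_i$, and put $\tau_{q,q'}=(s_q,s_0,\dots,s_0,s_{q'})$. Call *idle* the values taken by the wires of $K_g$ when all arguments are $e(0)$. Since $g$ maps zeros to zeros, all idle results are $e(0)$. Let $c_g$ consist of the idle values on the inner levels.

Given input bits $q$, let inner level $j$ hold at time $j$ its value in the computation of $K_g$ on $(q,0^{o(g)})$. At all other times let it be idle. Together with the prescribed traces, this obeys every gate of $K_g$. Only the closing layers can be violated, and they write exactly the exempt nodes. This proves (b). ∎

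## 4 Gadgets as trajectories of a linear system

Wires can be permuted freely between layers. It is therefore enough to count how many gates behave in each possible way.

Let $\Omega$ be a finite set of *scenarios*. An *$\Omega$-signal* is a map $\Omega\to Q$. An *$\Omega$-reaction* is a gate $g\in\mathcal G$ with a tuple of $i(g)$ input signals. Applying $g$ in each scenario gives its $o(g)$ output signals. Let $A_\Omega$ and $B_\Omega$ be the matrices, indexed by signals and reactions, that count how often each signal occurs among the inputs and among the outputs of each reaction.

Composition with a map $u:\Omega\to P$ turns $P$-signals and $P$-reactions into $\Omega$-signals and $\Omega$-reactions. We write $u^*$ for this operation and for the induced linear maps. Then $A_\Omega u^*=u^*A_P$ and $B_\Omega u^*=u^*B_P$, so we omit the subscripts. For $h:P^a\to P^a$, take $\Omega=P^a$ with its projections $\mathrm{pr}_j$, and put
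$$\mathrm{In}_h=\sum_{j=1}^a\mathrm{pr}_j^*,\qquad \mathrm{Out}_h=\sum_{j=1}^a h_j^*.$$

A *connection* for $\mathcal H$ consists of a real vector $r$ indexed by $P$-reactions and, for each $h:P^a\to P^a$ in $\mathcal H$, a sequence $(f^h(t))_{t\in\mathbb Z}$ of real vectors indexed by $P^a$-reactions, such that
$$Ar=Br,\qquad Af^h(t)=Bf^h(t-1),\qquad
f^h(t)=\begin{cases}\mathrm{In}_h\,r&\text{for }t\ll0,\\ \mathrm{Out}_h\,r&\text{for }t\gg0.\end{cases}\tag{1}$$
It *separates* $p,p'\in P$ if $r$ is nonzero on some reaction with an input signal that takes different values at $p$ and $p'$.

**Lemma 7.** *$\mathcal G$ encodes $\mathcal H$ if and only if every pair of distinct letters of $P$ is separated by a nonnegative connection.*

*Proof.* Suppose that $\mathcal G$ encodes $\mathcal H$ under a stationary code $e$ with identity layer $J$. Each wire $w\in W$ carries the signal $p\mapsto e(p)_w$. Let $c$ count these signals, and let $r$ count the reactions of $J$. Then $Ar=Br=c$, and $r$ separates all pairs because $e$ is injective.

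A circuit of depth $T$ implementing $h$ carries the signals $\mathrm{In}_h\,c$ on its first level and $\mathrm{Out}_h\,c$ on its last. Let $f^h(t)$ count the reactions of layer $t$, for $1\le t\le T$. Extend it by $\mathrm{In}_h\,r$ to the left and by $\mathrm{Out}_h\,r$ to the right. Then (1) holds.

Conversely, add up the connections given for the different pairs. Fix a finite time window outside which all sequences equal their limits. The nonnegative connections with this window form a rational polyhedral cone, so there is an integer one with the same support.

Take one wire for each element of the multiset $c=Ar$. The signals of these wires define a map $e:P\to Q^W$, which is injective by separation. Take one gate for each reaction counted by $r$. Since $Ar=Br=c$, its inputs and its outputs can both be matched with $W$ so that signals agree. This layer implements the identity.

In the same way, form a layer from each $f^h(t)$, for $t$ in the window extended by one step on each side. By (1), consecutive layers can be wired so that signals agree. The first level carries $\mathrm{In}_h\,c$ and the last carries $\mathrm{Out}_h\,c$. With these two levels suitably ordered, the circuit implements $h$. ∎

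Because the code is stationary, system (1) has no distinguished initial or final time. Shifted solutions can therefore be superposed, which is the property used in the next section.

## 5 A local-global principle

We use two classical results.

- *Gordan's alternative* (see [17]). Over an ordered field $\mathbb K$, a subspace of $\mathbb K^k$ contains a vector with all coordinates positive if and only if no nonzero nonnegative vector is orthogonal to it.
- *Pólya's theorem* [12]. If a real Laurent polynomial $p$ is positive on $(0,\infty)$, then $(1+X)^\ell p$ has nonnegative coefficients for some $\ell$.

### 5.1 Patterns and tests

Let $E$ be the space of sequences $f:\mathbb Z\to\mathbb R$ that equal a constant $f^-$ near $-\infty$ and a constant $f^+$ near $+\infty$. It is a module over $\Lambda=\mathbb R[X,X^{-1}]$, with $(Xf)(t)=f(t-1)$. We identify a finitely supported sequence with $\sum_tf(t)X^t\in\Lambda$.

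A *pattern* is a triple $\pi=(S,L,R)$ with $L,R\subseteq S\subseteq\{1,\dots,n\}$. The pattern of $f\in E^n$ is
$$\bigl(\{i:f_i\ne0\},\ \{i:f_i^-\ne0\},\ \{i:f_i^+\ne0\}\bigr).$$
For a submodule $M\subseteq E^n$, let $M_\pi$ be the submodule of elements whose pattern is componentwise contained in $\pi$.

We attach to $\pi$ a list of *tests*. Each test is a real-linear map $\theta:M_\pi\to\Lambda$, together with a domain that is closed in $(0,\infty)$.

| Coordinate | Test $\theta(f)$ | Domain |
|---|---|---|
| $i\in S\setminus(L\cup R)$ | $f_i$ | $(0,\infty)$ |
| $i\in R\setminus L$ | $(1-X)f_i$ | $(0,1]$ |
| $i\in L\setminus R$ | $(X-1)f_i$ | $[1,\infty)$ |
| $i\in L\cap R$ | two tests, $f_i^-$ and $f_i^+$ | $\{1\}$ |

A test is *active* at the points of its domain. If $\theta$ is active at $\xi$, then
$$\theta(pf)(\xi)=p(\xi)\,\theta(f)(\xi)\qquad\text{for all }p\in\Lambda.\tag{2}$$
The value $\theta(f)(\xi)$ has one of two meanings.

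- In the first row, or when $\xi\ne1$, it is a positive multiple of the convergent sum $\sum_tf_i(t)\xi^t$. We then let $\pi\setminus(\theta,\xi)$ be $\pi$ with $i$ deleted from all three sets.
- Otherwise it is $f_i^-$ or $f_i^+$. We then let $\pi\setminus(\theta,\xi)$ be $\pi$ with $i$ deleted from $L$ or from $R$, respectively.

Consequently, for every nonnegative $f\in M_\pi$,
$$\theta(f)(\xi)\ge0,\quad\text{with equality if and only if }f\in M_{\pi\setminus(\theta,\xi)}.\tag{3}$$

We say that $f\in M_\pi$ *passes at* $\xi$ if $\theta(f)(\xi)>0$ for all tests active at $\xi$. Since the domains are closed, the set where $f$ passes is open.

### 5.2 From local to global positivity

**Theorem 8.** *A submodule $M\subseteq E^n$ contains a nonnegative element with pattern $\pi$ if and only if, for every $\xi>0$, some element of $M_\pi$ passes at $\xi$.*

*Proof.* By (3), a nonnegative element of $M_\pi$ has pattern $\pi$ exactly when it passes everywhere. This gives necessity. We prove sufficiency in three steps.

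*Step 1: the two ends.* Order the field $\mathbb R(X)$ by the sign just to the right of $0$. Consider the tests active on $(0,1)$, and the $\mathbb R(X)$-span of the vectors $(\theta(f))_\theta$ for $f\in M_\pi$.

Suppose that a nonzero nonnegative vector $y(X)$ is orthogonal to this span. For small $\xi>0$, the real vector $y(\xi)$ is then nonzero, nonnegative and orthogonal to every $(\theta(f)(\xi))_\theta$. So no element passes at $\xi$, a contradiction.

By Gordan's alternative, the span contains a positive vector. Multiplying by the square of a common denominator and using (2), we get an element of $M_\pi$ that passes at all small $\xi$. Symmetrically, some element passes at all large $\xi$.

*Step 2: one element that passes everywhere.* By Step 1, openness and compactness, we can cut $(0,\infty)$ into intervals
$$(0,c_1],\ [c_1,c_2],\ \dots,\ [c_j,\infty)$$
such that on each of them a single element passes. We merge them from left to right.

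Suppose that $f$ passes on $(0,c]$ and that $g$ passes on the next interval $I$. We claim that
$$f+(X/c)^\ell g$$
passes on $(0,c]\cup I$ for large $\ell$. Choose $0<\varepsilon<c$ such that $f$ and $g$ both pass on $[c-\varepsilon,c+\varepsilon]$. On that interval the sum passes for every $\ell$.

Fix a test $\theta$. A rational function grows at most polynomially at $0$ and at $\infty$. So there are constants $\kappa,k$ such that, on the domain of $\theta$,
$$|\theta(g)(\xi)|\le\kappa\,\xi^{-k}\,\theta(f)(\xi)\quad\text{for }\xi\le c-\varepsilon,$$
$$|\theta(f)(\xi)|\le\kappa\,\xi^{k}\,\theta(g)(\xi)\quad\text{for }\xi\in I,\ \xi\ge c+\varepsilon.$$
As $\ell\to\infty$, the function $(\xi/c)^\ell\xi^{-k}$ tends uniformly to $0$ on the first range, and $(c/\xi)^\ell\xi^k$ does so on the second. In each range the positive term therefore dominates. This proves the claim.

*Step 3: nonnegative coefficients.* Let $f\in M_\pi$ pass everywhere. For each $i\in S$ we find a nonzero polynomial $p_i$ with nonnegative coefficients such that $p_if_i\ge0$.

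If $i\notin L\cup R$, this is Pólya's theorem.

If $i\in L\cap R$, both limits of $f_i$ are positive. All sums of $f_i$ over sufficiently long windows are then positive, so we take $p_i=1+X+\dots+X^\ell$ with $\ell$ large.

Now let $i\in R\setminus L$. The test shows that $f_i^+>0$, that the first nonzero term of $f_i$ is positive, and that $\sum_tf_i(t)\xi^t>0$ for $0<\xi<1$. Choose $\ell_0$ with $f_i(t)=f_i^+$ for $t\ge\ell_0$. For $\ell\ge\ell_0$, put
$$a_\ell=\sum_{t\le\ell}f_i(t)X^t.$$
The lowest and highest coefficients of $a_\ell$ are positive, so the set $\{\xi>0:a_\ell(\xi)\le0\}$ is compact. These sets decrease with $\ell$. Their intersection is empty, because $a_\ell(\xi)$ has a positive limit for $\xi<1$ and tends to $+\infty$ for $\xi\ge1$. Hence some $a_\ell$ is positive on $(0,\infty)$. Since $f_i-a_\ell\ge0$, a Pólya multiplier for $a_\ell$ also works for $f_i$. The case $i\in L\setminus R$ is symmetric.

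The element $(\prod_ip_i)f$ is nonnegative and passes everywhere by (2). So it has pattern $\pi$. ∎

### 5.3 Small generators

A *boundary system* consists of rational $m\times n$ matrices $A,B$, with $m\ge1$, and a subspace $Z\subseteq\mathbb R^n\times\mathbb R^n$ given by rational equations. Its solutions form the module
$$M=\{f\in E^n:\ Af(t)=Bf(t-1)\text{ for all }t,\ (f^-,f^+)\in Z\}.$$
Connections are the solutions of a boundary system, once $r$ is viewed as a sequence with $r(t)=r(t-1)$.

**Lemma 9.** *The module $M$ is generated by the solutions that equal $f^-$ for $t<-m$ and $f^+$ for $t>m$. In particular, generators can be computed in polynomial time.*

*Proof.* A *path* of length $k$ from $z$ to $z'$ is a list $v_1,\dots,v_k\in\mathbb R^n$ with $Av_1=z$, $Bv_j=Av_{j+1}$ and $Bv_k=z'$. Let $U_k\subseteq\mathbb R^m$ be the subspace of endpoints of paths of length $k$ from $0$, with $U_0=0$. These subspaces increase, and $U_{k+1}=B(A^{-1}U_k)$. So they are constant from $k=m$ on. Every path from $0$ can thus be replaced by one of length $m$ with the same endpoint. The same holds for paths to $0$.

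Let $f\in M$, and put $z(t)=Af(t)$ and $z^\pm=Af^\pm=Bf^\pm$. The sequence $f-f^-$ gives a path from $0$ to $z(t)-z^-$. Replace it by a path of length $m$ and add $f^-$ back. We get a sequence $\alpha_t$ which

- vanishes from time $t$ on and equals $f^-$ before time $t-m$,
- satisfies the recurrence before time $t$, and has $B\alpha_t(t-1)=z(t)$.

Symmetrically, there is a sequence $\beta_t$ which vanishes before time $t$, equals $f^+$ from time $t+m$ on, satisfies the recurrence after time $t$, and has $A\beta_t(t)=z(t)$.

The sum $\alpha_0+\beta_0$ is one of the proposed generators, and it has the same limits as $f$. After subtracting it, we may assume that $f$ is finitely supported. Repeat the construction for this $f$, taking $\alpha_t=\beta_t=0$ whenever $z(t)=0$. Then
$$f=\sum_t\Bigl[\bigl(\alpha_t+f(t)X^t+\beta_{t+1}\bigr)-\bigl(\alpha_t+\beta_t\bigr)\Bigr].$$
The sum is finite, and each parenthesis is a shift of a proposed generator.

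The proposed generators form the solution space of a rational linear system of polynomial size. Gaussian elimination gives a basis. ∎

## 6 The complexity of universality

### 6.1 Certificates of non-universality

**Lemma 10.** *The following problem is in coNP: given a boundary system and a set $I$ of coordinates, is there a nonnegative solution $f$ with $f_i\ne0$ for some $i\in I$?*

*Proof.* For any pattern $\pi$, the module $M_\pi$ is defined by a boundary system: delete the coordinates outside $S$ and add equations to $Z$. Compute generators $f^1,\dots,f^k$ by Lemma 9. Let $\Theta(X)$ be the matrix with entries $\theta(f^j)$, one row for each test. By (2), the possible vectors of values of the tests active at $\xi$ form the column space of the active rows of $\Theta(\xi)$.

An *obstruction* for $\pi$ is a pair $(\xi,y)$, where $\xi>0$ and $y$ is a nonzero nonnegative row vector, supported on the tests active at $\xi$, with $y\Theta(\xi)=0$. Call $\pi$ *safe* if $M_\pi$ contains all nonnegative solutions. The full pattern is safe. For a safe pattern there are two cases.

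- If it has an obstruction with $y_\theta>0$, then $\pi\setminus(\theta,\xi)$ is safe, by (3).
- If it has no obstruction, then Gordan's alternative and Theorem 8 give a nonnegative solution with pattern exactly $\pi$.

Each step of the first kind decreases $|S|+|L|+|R|$. So the answer is negative if and only if at most $3n$ such steps lead from the full pattern to one with $S\cap I=\emptyset$.

It remains to certify one step, although $\xi$ may be irrational. For fixed $\xi$, choose an obstruction $y$ with minimal support $Y$. Every vector of the left kernel of $\Theta(\xi)$ supported in $Y$ is a multiple of $y$. Otherwise, subtracting a suitable multiple of it from $y$ would give an obstruction with smaller support. So the rows in $Y$ have rank $|Y|-1$.

By Cramer's rule, $y$ is proportional to the vector of signed maximal minors of some $|Y|\times(|Y|-1)$ submatrix of $\Theta(\xi)$. Up to a positive factor, $y$ is therefore the value at $\xi$ of a vector $y(X)$ of rational Laurent polynomials of polynomial size.

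The certificate gives $y(X)$, a test $\theta$, and the region containing $\xi$, which is $(0,1)$, $\{1\}$ or $(1,\infty)$. These data determine the active tests and the next pattern. The verifier checks that $y(X)$ is supported on active tests and that some $\xi$ in the region satisfies
$$y(\xi)\ge0,\qquad y_\theta(\xi)>0,\qquad y(\xi)\Theta(\xi)=0.$$
Satisfiability of polynomial sign conditions in one real variable is decidable in polynomial time [2]. ∎

**Theorem 11.** *It is decidable whether $\mathcal G$ encodes $\mathcal H$. For fixed $\mathcal H$, the problem is in coNP. In particular, universality and strong universality of $\Gamma(\mathcal G)$ are in coNP.*

*Proof.* By Lemma 7, the problem is a conjunction of instances of Lemma 10, one for each pair of letters. There are $|Q|^{|\Omega|}$ signals and $\sum_g|Q|^{|\Omega|\,i(g)}$ reactions. For fixed $\mathcal H$, both numbers are polynomial in the size of the alphabet and the tables. The last assertion follows from Theorem 6. ∎

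### 6.2 Hardness

We first realize polynomial equations as timing constraints on the waste of a gate. Polynomials are given as lists of coefficients written in binary.

**Lemma 12.** *From a matrix $D$ over $\mathbb Z[X]$ with $n$ columns, one can compute in polynomial time a set $\mathcal G_D$ of gates, each with at most three inputs and three outputs, such that $\Gamma(\mathcal G_D)$ is universal if and only if $Df=0$ has a nonzero solution $f\in\mathbb N[X]^n$.*

*Proof.* **Particles.** Write $D_{ij}=\sum_kD_{ijk}X^k$. For each row $i$, introduce two types of *charges*, $i^+$ and $i^-$, with the rule $i^++i^-\to\emptyset$. Every other particle type has exactly one rule, which replaces it in one step by at most two particles, and these rules are acyclic.

For each column $j$ there is a *root* type $c_j$. We arrange that a root $c_j$ present at time $t$ yields exactly $\max(\pm D_{ijk},0)$ charges $i^\pm$ at time $t+d+k$, and no other charges. Here $d$ is a common delay. To achieve this, split $c_j$ along a binary tree with one leaf for each nonzero binary digit of the coefficients in column $j$. A leaf of weight $2^\ell$ continues with $\ell$ doubling steps and a chain of delays of the required length. This uses polynomially many types.

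In one *step*, every particle is consumed by exactly one rule, and any number of roots may be created. A *history* is a finite sequence of steps from the empty population to itself that creates at least one root. Let the coefficient of $X^t$ in $f_j$ count the roots $c_j$ appearing at time $t$. The excess of $i^+$ over $i^-$ at time $t+d$ is then the coefficient of $X^t$ in $(Df)_i$. So a history exists if and only if $Df=0$ has a nonzero solution over $\mathbb N[X]$.

**Gates.** Let $\Sigma$ be the set of particle types, and let $\sigma$ be a new type for data. Put
$$Q=\bigl((\Sigma\cup\{\sigma\})\times\{0,1\}\bigr)\cup\{\square,\bot\}.$$
The gates are the following, with $b,x,y$ ranging over bits.

- Two waiting gates, $(\sigma,b)\mapsto(\sigma,b)$ and $\square\mapsto\square$.
- One gate for each rule. All its particles carry a common bit $b$, and the shorter side is padded with blanks $\square$. For example, $((i^+,b),(i^-,b))\mapsto(\square,\square)$.
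- For each column $j$, a logic gate
$$((\sigma,x),(\sigma,y),\square)\mapsto((\sigma,z),(\sigma,z),(c_j,z)),\qquad z=\nu(x,y).$$

Every unlisted input is sent to $(\bot,\dots,\bot)$. Each gate has as many outputs as inputs.

**A history gives universality.** Suppose that it creates $k$ roots. Code a bit $b$ by $k$ copies of $(\sigma,b)$ and enough blanks. The waiting gates implement the identity. On the codes of $x$ and $y$, follow the history, creating each root by a logic gate applied to an unused pair $(\sigma,x),(\sigma,y)$. Data and blanks that are not needed in a step go through waiting gates. All particles carry the bit $\nu(x,y)$, and all of them eventually disappear. The circuit implements $N$, so Theorem 6 applies.

**Universality gives a history.** Let a circuit implement $N$ under a code $e$. The number of symbols $\bot$ never decreases along a layer. Since $N$ exchanges $(0,0)$ and $(1,1)$, the words $e(0)$ and $e(1)$ contain equally many of them. This number is therefore constant along the circuit in all four scenarios $(x,y)$. So each gate always receives either a listed input or only symbols $\bot$.

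Call the *domain* of a wire the set of scenarios in which it is not $\bot$. All wires of a gate have the same domain, so all levels have the same multiset of domains. On the first level, a domain has size $0$, $2$ or $4$. On the last, it has size $0$, $1$, $3$ or $4$. Hence every domain is empty or full, and we discard the wires with empty domain.

Each remaining wire is either always blank or has a fixed type, determined by the port it is attached to. In the second case its bit is a function of the scenario. Since $e(0)\ne e(1)$, some wire of the code $e(b)$ carries the bit $\eta(b)$, where $\eta$ is the identity or negation. Let $\mu$ be the possibly empty population of particles of the code that carry $\eta(b)$.

A rule only involves particles with equal bit functions. The particles with a given bit function therefore evolve by steps, with roots created by the logic gates. Those carrying $\eta(\nu(x,y))$ go from $\emptyset$ to $2\mu$. At least one such root is created, because this function occurs on the last level but not on the first, and only logic gates create new functions. The particles carrying $\eta(x)$ or $\eta(y)$ together go from $2\mu$ to $\emptyset$. Concatenating the two evolutions gives a history. ∎

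For $D=(a-bX+cX^2,\ -1)$, Pólya's theorem shows that a nonzero solution exists exactly when the quadratic is positive on $(0,\infty)$. This is the example of Section 1.1.

**Lemma 13.** *From a 3-CNF formula one can compute in polynomial time a matrix $D$ over $\mathbb Z[X]$ such that $Df=0$ has a nonzero solution over $\mathbb N[X]$ if and only if the formula is unsatisfiable.*

*Proof.* For a formula with $k\ge1$ variables, take real unknowns $y_1,\dots,y_k$ and $Y_{ij}$ for $i<j$. Following the idea of [8], put
$$u=\sum_j9^jy_j,\qquad w=\sum_j81^jy_j+2\sum_{i<j}9^{i+j}Y_{ij}.$$
For a parameter $\xi>0$, consider the linear inequalities
$$0\le y_j\le1,\qquad 0\le Y_{ij}\le2,\qquad Y_{ij}\ge y_i+y_j-1,\qquad w-2\xi u+\xi^2\le1.$$
For each clause, also require that its literals, read as $y_j$ or $1-y_j$, sum to at least $1/2$. Multiply all constant terms by a new unknown $y_0$. The system becomes $\mathbf yD(\xi)\ge0$, where $\mathbf y$ lists all unknowns and $D$ has one column for each inequality. After scaling, $D$ has entries in $\mathbb Z[X]$.

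Suppose that the formula is satisfiable. Take $y_0=1$, a satisfying assignment, $Y_{ij}=y_iy_j$ and $\xi=u$. The clause inequalities and the inequality involving $\xi$ are strict. A small perturbation makes all inequalities strict, with $\xi>0$. Then $\mathbf yD(\xi)f(\xi)>0$ for every nonzero $f$ over $\mathbb N[X]$, so $Df\ne0$.

Suppose that the formula is unsatisfiable, and let $\mathbf yD(\xi)\ge0$. Then $y_0\ge0$. Assume that $y_0>0$, scale to $y_0=1$, and put $d_j=\min(y_j,1-y_j)$. We have $y_j(1-y_j)\ge d_j/2$ and
$$y_iy_j-Y_{ij}\le\min\bigl(y_iy_j,(1-y_i)(1-y_j)\bigr)\le d_j.$$
Since $\sum_{i<j}9^{i+j}\le81^j/8$, it follows that
$$1\ge(w-u^2)+(u-\xi)^2\ge w-u^2\ge\tfrac14\sum_j81^jd_j.$$
So every $d_j$ is less than $1/6$. Rounding the $y_j$ then satisfies all clauses, a contradiction. Hence $y_0=0$, which forces $\mathbf y=0$.

For every $\xi>0$, the matrix $D(\xi)$ therefore has independent rows, and by Gordan's alternative its kernel contains a positive vector $v$. Split the columns as $D=(D_1,D_2)$ with $D_1(\xi)$ invertible, and split $v=(v_1,v_2)$ accordingly. The polynomial vector
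$$f=\frac1{\det D_1(\xi)}\bigl(-\operatorname{adj}(D_1)D_2v_2,\ \det(D_1)\,v_2\bigr)$$
satisfies $Df=0$ and $f(\xi)=v$.

Apply Theorem 8 to $\{f\in\Lambda^n:Df=0\}$, with the pattern $(\{1,\dots,n\},\emptyset,\emptyset)$. We get a nonzero solution with nonnegative real coefficients. After a shift it is polynomial. The nonnegative solutions of at most that degree form a rational polyhedral cone, so there is a nonzero integer one. ∎

Theorems 6 and 11, with Lemmas 12 and 13, give the main result.

**Theorem 14.** *Deciding whether $\Gamma(\mathcal G)$ is universal, or strongly universal, is coNP-complete. Hardness holds for gates with at most three inputs and three outputs.* ∎

### 6.3 Two polynomial cases

The lower bound uses waste that can neither wait nor be ignored. Allowing either makes the problem easier.

**Proposition 15.** *For gate sets containing the identity $Q\to Q$, universality is decidable in polynomial time.*

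*Proof.* Signals can now wait. So $\mathcal G$ encodes $\{N\}$ if and only if, for some multiset $c$ of $\{0,1\}$-signals containing a nonconstant one, firing reactions one at a time turns $\mathrm{In}_N\,c$ into $\mathrm{Out}_N\,c$.

As in [5], call a pair $(c,v)$ of nonnegative rational vectors *admissible* if it satisfies three conditions.

- We have $\mathrm{Out}_N\,c-\mathrm{In}_N\,c=(B-A)v$.
- The reactions in the support of $v$ can be ordered so that each consumes only signals that occur in $\mathrm{In}_N\,c$ or are produced by earlier reactions.
- The same holds for the reversed reactions, starting from $\mathrm{Out}_N\,c$.

A firing sequence gives an admissible pair. Conversely, given an admissible pair, fire the reactions in the forward order, in small and rapidly decreasing rational amounts. This reaches a population $m_1$ that is positive on all signals involved in $v$. Working backwards from $\mathrm{Out}_N\,c$ gives a population $m_2$ with the same property. For small enough amounts, the unused part $v'$ of $v$ is nonnegative. Firing $v'/\ell$ a total of $\ell$ times moves along the segment from $m_1$ to $m_2$, and is possible for large $\ell$. Clearing denominators gives an integer firing sequence for a multiple of $c$.

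Now use linear programming to find a nonnegative solution of the first condition with maximal support. Check the other two conditions greedily, forbid the reactions that cannot be ordered, and repeat. No reaction used by an admissible pair is ever forbidden. After polynomially many rounds we obtain an admissible pair of maximal support. It remains to check whether its vector $c$ contains a nonconstant signal. ∎

For a finite set $\mathcal L$ of maps $Q^k\to Q$, of any arities, let $\Gamma_{\rm free}(\mathcal L)$ be the family in which each node applies a map of $\mathcal L$ to an arbitrary tuple of nodes. Networks are again given by graphs and local tables. For a set $U$ of signals, let $\mathcal L(U)$ be the set obtained by applying one map of $\mathcal L$ to signals of $U$. Let $\langle U\rangle$ be the closure of $U$ under these maps.

**Proposition 16.** *The family $\Gamma_{\rm free}(\mathcal L)$ is universal if and only if it is strongly universal, if and only if some set $U$ of $\{0,1\}$-signals contains a nonconstant signal and satisfies*
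$$U\subseteq\mathcal L(U),\qquad \nu^*U\subseteq\langle\mathrm{pr}_1^*U\cup\mathrm{pr}_2^*U\rangle.$$
*This is decidable in polynomial time.*

*Proof.* Let $\mathcal G_d$ consist of the maps of $\mathcal L$ with their output repeated between $0$ and $d$ times. Then $\Gamma(\mathcal G_d)\subseteq\Gamma_{\rm free}(\mathcal L)$.

Suppose that a layered circuit over $\mathcal L$, in which wires may be read any number of times, acts as in Lemma 5. Replace each wire by as many copies as it has readers, using the multiplicities of the first level for the last level. The modified codes are still injective, because the output depends on both $x$ and $y$. So some $\mathcal G_d$ encodes $\{N\}$, and the family is strongly universal. Moreover, the signals of a stationary code form a set $U$ as in the statement.

A universal family provides such a circuit, by simulating $N$. So does a set $U$. Indeed, put $U_0=\mathrm{pr}_1^*U\cup\mathrm{pr}_2^*U$. The sets $\mathcal L^t(U_0)$ increase to $\langle U_0\rangle$, so one of them contains $\nu^*U$. This gives a circuit for the code with one wire per signal of $U$.

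Finally, the right-hand sides of both inclusions are monotone in $U$. The largest solution is found by starting from all signals and repeatedly deleting those that violate an inclusion. Each closure is computed inside $Q^4$, in polynomial time. ∎

## 7 Undirected networks

Our reduction to linear algebra rewires a network independently at each time step. An undirected edge does not permit this, and decidability is lost.

In a *concrete symmetric automata network* [15], each edge of an undirected graph is labeled by a map $Q\to Q$. A node sees the multiset of its neighbors' states, each transformed by the label of the connecting edge. It updates according to this multiset and its own state.

**Theorem 17.** *Given two edge labels and one node rule that counts multiplicities only up to $4$, it is undecidable whether the family of all graphs labeled in this way is universal. The same holds for strong universality.*

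*Proof.* It is undecidable whether a NW-deterministic set of Wang tiles admits a periodic tiling [9]. Read the tilings along diagonals, as in [7]. It follows that one cannot decide whether a partial map $\delta:\Sigma^2\to\Sigma$ has an *immortal ring*, that is, a cyclic word on which $a_j\leftarrow\delta(a_j,a_{j+1})$ can be iterated forever.

Let $Q=(\Sigma\times\mathbb Z_3\times\{0,1\})\sqcup\{0,1,\bot\}$. A triple consists of a letter, a color and a bit. The two edge labels are the following.

- A *ring edge* transmits triples unchanged, and all other states as $\bot$.
- A *Life edge* transmits the bit of a triple, and all other states as $0$.

Suppose that a node in state $(a,c,b)$ sees no $\bot$ and exactly two triples, of colors $c-1$ and $c+1$. Suppose also that the second has a letter $a'$ with $\delta(a,a')$ defined. The node then moves to $(\delta(a,a'),c,b')$, where $b'$ is given by the Game of Life rule from $b$ and the number of symbols $1$ seen. In all other cases a node moves to $\bot$.

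A node that never enters $\bot$ has exactly two ring neighbors, and they never enter $\bot$ either. It therefore lies on an immortal ring, oriented by the colors. If no immortal ring exists, every network has a single periodic configuration. It cannot simulate $N$, so the family is not universal.

Otherwise, choose an immortal ring whose length is a multiple of $3$ and whose content is periodic in time, with period $k$. Attach to each node of a Game of Life network a private copy of this ring passing through that node. The added nodes have no Life edges and keep the bit $0$. Every $k$ steps the letters are restored, while the original bits have made $k$ steps of the Game of Life.

Let $F$ be a network of bounded degree. Give each node a counter modulo $k$, and let it apply its local map only when the counter is $0$. By Theorem 2, a Game of Life network simulates this slower network with linear size and a fixed time constant $T$. Starting with all counters at $0$, it simulates $F$ with time constant $kT$. This remains true after the rings are attached, and the construction takes logarithmic space. So the family is strongly universal, and hence universal. ∎

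## 8 Perspectives

**Size of gadgets.** Our algorithm decides whether gadgets exist without building them. It would be useful to know the length of the shortest code, and the depth of the shallowest gadget, in the worst case.

**Restricted gate sets.** The upper bound holds for all finite gate sets. The lower bound uses many gates and a growing alphabet. We do not know the exact complexity for a single gate, or over the Boolean alphabet.

**The simulation order.** Theorem 11 compares two gate sets under a common code. A simulation between families may use different codes at different nodes. Theorem 6 shows that this makes no difference for universality. It remains open whether simulation of $\Gamma(\mathcal H)$ by $\Gamma(\mathcal G)$ is decidable in general.

## References

1. S. Aaronson, D. Grier, L. Schaeffer. The classification of reversible bit operations. ITCS 2017; arXiv:1504.05155.
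2. S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Second edition, Springer, 2006.
3. R. Dong. Solving homogeneous linear equations over polynomial semirings. STACS 2023; arXiv:2209.13347.
4. M. Einsiedler, R. Mouat, S. Tuncel. When does a submodule of $(\mathbb R[x_1,\dots,x_k])^n$ contain a positive element? *Monatshefte für Mathematik* 140, 2003.
5. E. Fraca, S. Haddad. Complexity analysis of continuous Petri nets. *Fundamenta Informaticae* 137, 2015.
6. T. Hikita, A. Nozaki. A completeness criterion for spectra. *SIAM Journal on Computing* 6, 1977.
7. J. Kari. The nilpotency problem of one-dimensional cellular automata. *SIAM Journal on Computing* 21, 1992.
8. T. Matsui. NP-hardness of linear multiplicative programming and related problems. *Journal of Global Optimization* 9, 1996.
9. J. Mazoyer, I. Rapaport. Global fixed point attractors of circular cellular automata and periodic tilings of the plane: undecidability results. *Discrete Mathematics* 199, 1999.
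10. P. Narendran. Solving linear equations over polynomial semirings. LICS 1996.
11. N. Ollinger. The intrinsic universality problem of one-dimensional cellular automata. STACS 2003.
12. G. Pólya. Über positive Darstellung von Polynomen. *Vierteljahrsschrift der Naturforschenden Gesellschaft in Zürich* 73, 1928.
13. E. L. Post. *The Two-Valued Iterative Systems of Mathematical Logic*. Princeton University Press, 1941.
14. M. Ríos-Wilson, G. Theyssier. Intrinsic universality in automata networks I: Families and simulations; II: Glueing and gadgets. *Theoretical Computer Science*, 2024.
15. M. Ríos-Wilson, G. Theyssier. Intrinsic simulations and universality in automata networks. arXiv:2209.09527, 2022. Journal version in [14].
16. I. G. Rosenberg. Über die funktionale Vollständigkeit in den mehrwertigen Logiken. *Rozpravy Československé Akademie Věd* 80, 1970.
17. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
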